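\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\rd}{{\rm d}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\Pb}{{\mathbf P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\e}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent$\mathbf{#1^0.}\;$}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\epr}{\hfill$\blacksquare$\medskip\par}

\begin{document}

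\title[Estimation of the $\bL_2$-norm over solid classes]
{Minimax and adaptive estimation of the $\bL_2$-norm of a probability density over arbitrary solid classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{62G05, 62G20}
\keywords{quadratic functional, minimax risk, adaptive rate of convergence, solid set, second moment method}

\begin{abstract}
We study the estimation of the $\bL_2$-norm of a bounded density on a probability space, such as $[0,1]^d$. The wavelet coefficients of the density are only assumed to lie in a solid set, that is, a set which is stable under decreasing the moduli of the coordinates. No convexity or smoothness is required. We prove that a single quantity, the best second moment lower bound at the uniform density, gives the minimax risk on every such class, up to constants and the parametric term. The same quantity describes all normalization families which are attainable over an arbitrary collection of these classes. It therefore decides whether optimally-adaptive estimators exist, and both answers occur. These results follow from a selection theorem in the Gaussian sequence model. That theorem also determines, up to universal constants, the minimax risk of every diagonal quadratic functional on every solid set.
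\end{abstract}

\maketitle

\section{Introduction}

Let $(\cX,\mathfrak B(\cX),\nu)$ be a probability space and let $\{\one,\varphi_1,\varphi_2,\ldots\}$ be an orthonormal basis of $\bL_2(\nu)$, where $\one$ is the constant function. The observations $X^{(n)}=(X_1,\ldots,X_n)$ are independent and have an unknown bounded density $f$ with respect to $\nu$. Put $\theta(f)=\big(\int f\varphi_i\,\rd\nu\big)_{i\ge1}$ and write $\|\cdot\|$ for the norm of $\ell_2$, so that
$$
\|f\|_2^2=1+\|\theta(f)\|^2 .
$$
We wish to estimate $\|f\|_2$. The risk of an estimator $\widetilde N$ at a density $f$, and on a class $\cF$, is
$$
\cR_n[\widetilde N,f]=\Big(\bE_f\big[\widetilde N-\|f\|_2\big]^2\Big)^{1/2},
\qquad
\cR_n[\widetilde N,\cF]=\sup_{f\in\cF}\cR_n[\widetilde N,f].
$$

\subsection{Minimax theory}
Let $\cR_n[\cF]=\inf_{\widetilde N}\cR_n[\widetilde N,\cF]$. For univariate H\"older classes of smoothness $\beta$ this risk is of order $n^{-4\beta/(4\beta+1)}+n^{-1/2}$, see \cite{BR,BM}. Anisotropic Nikolskii classes on $\bR^d$ are treated in \cite{GL}.

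The role of the geometry of the class has been studied mainly in the Gaussian sequence model. Donoho and Nussbaum \cite{DN} found the best quadratic estimators on orthosymmetric, quadratically convex sets; see also \cite{Fan}. Cai and Low \cite{CL05} showed that quadratic estimators may have the wrong rate when quadratic convexity fails, and found the rates on $\ell_p$ and Besov bodies with $p<2$. The rates on sparsity classes are given in \cite{CCT}.

In these works the estimator is designed for the class at hand. The lower bound comes from a separate computation, which compares one hypothesis with a mixture of alternatives. We will show that the following property alone forces the two bounds to agree.

\begin{definition}
A nonempty set $K\subseteq\ell_2$ is solid if $\theta\in K$ and $|\eta_i|\le|\theta_i|$, $i\ge1$, imply $\eta\in K$. Fix $Q\ge2$. A solid class is a set of densities of the form
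$$
\cF(K)=\Big\{f:\ 0\le f\le Q,\ \int f\,\rd\nu=1,\ \theta(f)\in K\Big\},\qquad K\text{ solid}.
$$
\end{definition}

Every solid class contains $\one$. The constraint $0\le f\le Q$ is not itself solid, and we handle it through the following assumption, which is in force for all statements about densities. Set $\Pi_i=\{\varphi_i\neq0\}$.

\begin{assumption}\label{ass}
One of the following two conditions holds with some $\varkappa\ge1$.

{\rm(a)} $\|\sum_i\theta_i\varphi_i\|_\infty\le\varkappa$ for every finitely supported $\theta$ in every set $K$ under consideration.

{\rm(b)} $\|\varphi_i\|_1\|\varphi_i\|_\infty\le\varkappa$ for all $i$, and every finite sum $g=\sum_la_l\varphi_l$ satisfies
$$
\nu\big(\Omega(g)\big)\le\varkappa\|g\|_2^2,\qquad
\Omega(g):=\bigcup\Big\{\Pi_i:\ \Big\|1_{\Pi_i}\sum_{l<i}a_l\varphi_l\Big\|_\infty>1\Big\}.
$$
\end{assumption}

Condition (a) allows any basis, and condition (b) allows any $K$.

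\begin{remark}\label{rem:wavelets}
Condition (b) holds for periodized, bounded, compactly supported wavelets on $[0,1]^d$, listed by increasing resolution. Its first part is immediate. If $\varphi_i$ has level $j$, the kernel of the projection on the span of $\one,\varphi_1,\ldots,\varphi_{i-1}$ is bounded by $C2^{jd}$ and vanishes at distance more than $C2^{-j}$ from the diagonal. Hence the Hardy--Littlewood maximal function of $g$ exceeds a positive constant on $\Omega(g)$, and the maximal theorem gives the second part.

For regular wavelets, the balls of the periodic H\"older, Nikolskii, Besov and Triebel--Lizorkin spaces in their wavelet norms are solid. So are weak $\ell_p$-balls, the sets of sequences supported in some member of a given family of trees, groups or graphs, and all unions and intersections of such sets.
\end{remark}

\subsection{Minimax adaptive theory}
Let $\{\cF_\vartheta,\vartheta\in\Theta\}$ be a collection of classes. As in \cite{CGL1}, a normalization family $\{\psi_n(\vartheta),\vartheta\in\Theta\}$ is called \emph{admissible} if some sequence of estimators satisfies
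$$
\limsup_{n\to\infty}\psi_n^{-1}(\vartheta)\,\cR_n[\widehat N_n,\cF_\vartheta]<\infty,\qquad\forall\vartheta\in\Theta .
$$
The estimators are \emph{optimally-adaptive} if this holds with $\psi_n(\vartheta)=\cR_n[\cF_\vartheta]$.

Efromovich and Low \cite{EL} discovered that such estimators need not exist for quadratic functionals. Cleanthous, Georgiadis and Lepski \cite{CGL1} proved their nonexistence for the $\bL_2$-norm over Nikolskii classes on $\bR^d$. They deduced it from a lower bound which is valid for an arbitrary pair of classes. That bound compares one density of the first class with a mixture on the second through the second moment of the likelihood ratio. Matching estimators are known for particular scales of smoothness classes, see \cite{LM,CL06,GN,CGL2}. It is natural to ask whether lower bounds of this kind are the only obstruction to adaptation.

\subsection{Objectives and organization of the paper}
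We answer this question for solid classes.

\step{1}In Section \ref{sec:density} we find the minimax rate on every solid class (Theorem \ref{th:minimax}). We then give a necessary and sufficient condition for admissibility over every collection of solid classes (Theorem \ref{th:adaptive}). The bounds are nonasymptotic and lose no logarithmic factor.

\step{2}In Section \ref{sec:gauss} we state the result on which they rest (Theorem \ref{th:selection}). In the Gaussian sequence model, the absence of a mixture with a small second moment implies the existence of a small, data-driven set of coordinates which carries almost all of the signal. This solves the problem of \cite{DN,Fan,CL05}, up to universal constants, for all solid sets and all diagonal quadratic functionals (Theorem \ref{th:quadratic}).

\step{3}Section \ref{sec:proofs} contains the proofs of these results. Four technical lemmas are proved in the Appendix.

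\section{Minimax and adaptive rates for the $\bL_2$-norm of a density}\label{sec:density}

A \emph{prior} will always be a finitely supported probability measure, and $\min_\pi$ denotes the minimum over the support of $\pi$. Let $\Phi(\theta)=\sum_iw_i\theta_i^2$ with $w_i>0$. In all statements about densities $w_i\equiv1$.

\begin{definition}
For $t,L>0$ the mixture modulus of a set $K\subseteq\ell_2$ containing $0$ is
\begin{gather*}
\omega_t(K,L)=\sup\big\{\min\nolimits_\pi\Phi:\ \pi\text{ is a prior on }K,\ I_t(\pi)\le L\big\},\\
I_t(\pi)=\ln\iint e^{t\langle\theta,\theta'\rangle}\pi(\rd\theta)\pi(\rd\theta').
\end{gather*}
For a class of densities we put $\omega_n(\cF,L)=\omega_n(\theta(\cF),L)$.
\end{definition}

This is a deterministic quantity, which involves only inner products of elements of the set. Jensen's inequality gives $I_{t/a}\le I_t/a$ for $a\ge1$. Also, replacing $t$ by $t/a$ amounts to replacing $\theta$ by $a^{-1/2}\theta$. All our sets are star-shaped about $0$, and therefore
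\begin{equation}\label{eq:scaling}
\omega_t(K,aL)\le\omega_{t/a}(K,L)\le a\,\omega_t(K,L),\qquad\forall a\ge1 .
\end{equation}
In the statements of this section $c,C>0$ depend on $Q$ and $\varkappa$ only.

\begin{theorem}\label{th:minimax}
For every solid class $\cF$ and every $n\ge1$
$$
c\,\omega_n(\cF,1)\le\cR_n[\cF]\le C\big\{\omega_n(\cF,1)+n^{-1/2}\big\}.
$$
If $\cF\ne\{\one\}$, then $\cR_n[\cF]\asymp\omega_n(\cF,1)+n^{-1/2}$ as $n\to\infty$.
\end{theorem}

Now let $\{\cF_\vartheta,\vartheta\in\Theta\}$ be any collection of solid classes. It need not be nested or countable. For $\psi:\Theta\to[n^{-1/2},\infty)$ set $\psi_*=\inf_\Theta\psi$ and
$$
\cF^{[u]}=\bigcup_{\vartheta:\ \psi(\vartheta)\le u}\cF_\vartheta,
\qquad
\Gamma_n(\psi)=\sup_{u>\psi_*}\ \frac1u\;\omega_n\Big(\cF^{[u]},\,1+\ln\frac u{\psi_*}\Big).
$$

\begin{theorem}\label{th:adaptive}
For every $n\ge1$, every collection of solid classes and every such $\psi$
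$$
c\,\Gamma_n(\psi)\le\inf_{\widetilde N}\sup_{\vartheta\in\Theta}\frac{\cR_n[\widetilde N,\cF_\vartheta]}{\psi(\vartheta)}\le C\big\{1+\Gamma_n(\psi)\big\}.
$$
Consequently, a family $\psi_n(\vartheta)\ge n^{-1/2}$ is admissible if and only if there are constants $a(\vartheta)\ge1$ such that $\sup_n\Gamma_n(a\psi_n)<\infty$.
\end{theorem}

By Theorem \ref{th:minimax}, the restriction $\psi\ge n^{-1/2}$ loses nothing in order. The answer takes a simpler form when the rates differ by powers of $n$, as they do in \cite{CGL1}. Set
$$
\psi_n^*(\cF)=\omega_n(\cF,\ln n)+n^{-1/2},\qquad n\ge3 .
$$

\begin{corollary}\label{cor}
{\rm(i)} Given at most $n$ solid classes, there is one estimator which satisfies $\cR_n[\widehat N,\cF]\le C\psi^*_n(\cF)$ on each of them.

{\rm(ii)} Let $\cF\neq\{\one\}$ be a solid class. If $\cR_n[\widetilde N_n,\one]=O\big(n^{-a}\psi_n^*(\cF)\big)$ for some $a>0$, then $\liminf_n\cR_n[\widetilde N_n,\cF]/\psi_n^*(\cF)>0$.
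\end{corollary}

Consider a countable collection in which, for each class, some other class has a minimax rate smaller by a power of $n$. By the corollary, \emph{optimally-adaptive estimators exist if and only if $\psi_n^*(\cF)\asymp\cR_n[\cF]$ for every class of the collection}. By (\ref{eq:scaling}), the ratio of these two rates is always $O(\ln n)$.

\head{Example.}
Take $d=1$ in Remark \ref{rem:wavelets}, and let $\beta>0$, $0\le\gamma<1$. Cut the $2^j$ coefficients of level $j$ into $m_j=2^{\lfloor\gamma j\rfloor}$ consecutive blocks of length $D_j=2^j/m_j$. Let $K_{\beta,\gamma}$ consist of the sequences which satisfy $|\theta_{jk}|\le2^{-j(\beta+1/2)}$ and have at most one nonzero block in each level. For $\gamma=0$ this is a H\"older ball. For $\gamma>0$ the fine details are confined to short intervals of unknown position. Uniformly in $1\le L\le\ln n$, and locally uniformly in $(\beta,\gamma)$,
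\begin{equation}\label{eq:example}
\omega_n\big(\cF(K_{\beta,\gamma}),L\big)\asymp\Big(\frac{\sqrt{L+\gamma\ln n}}{n}\Big)^{\frac{4\beta+2\gamma}{4\beta+\gamma+1}} .
\end{equation}

To see this, choose $J$ with $e_J:=D_J2^{-J(2\beta+1)}\asymp n^{-1}\sqrt{D_J(L+\ln m_J)}$. Then $e_J$ has the order of the right-hand side. Fill a uniformly chosen block of level $J$ with independent signs multiplied by $c2^{-J(\beta+1/2)}$. For small $c$ this is a prior on the class, and
$$
e^{I_n}\le1+m_J^{-1}\exp\{c^4n^2e_J^2/D_J\}\le1+e^{L/2}\le e^L .
$$
For the converse, use the model (\ref{eq:model}) below with $t=n$. Apply the $\chi^2$-test of level $e^{-x_j}$, $x_j=L+\ln m_j+J-j+3$, to each block of each level $j\le J$. It has power at least $1/2$ once the squared norm of the block exceeds $C(\sqrt{D_jx_j}+x_j)/n$, see \cite{Baraud}. These thresholds sum to $O(e_J)$, and the levels $j>J$ contribute $O(e_J)$ to $\|\theta\|^2$. The combined test thus has level at most $e^{-L}/8$ and power at least $1/2$ when $\|\theta\|^2\ge Ce_J$. By the Cauchy--Schwarz inequality, every prior on such $\theta$ has $I_n>L$. This proves (\ref{eq:example}).

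For $\gamma=0$ and $\beta<1/4$ we recover the logarithmic loss of \cite{EL}. Over the scale $\{\beta>0,\ 0<\gamma<1\}$, on the contrary, optimally-adaptive estimators exist, although the rate is nonparametric whenever $4\beta+3\gamma<1$. Indeed, the classes decrease in both parameters, so it suffices to apply Corollary \ref{cor}(i) to a grid of step $1/\ln n$ in $(0,\ln n]\times(0,1)$.

\head{Open problem 1.}
Our theorems concern a probability measure $\nu$ and a known bound $Q$. They do not contain the results of \cite{GL,CGL1,CGL2} on $\bR^d$, where spread out or unbounded densities produce further regimes. Is there a similar formula in that setting?

\head{Open problem 2.}
Our estimators are obtained through the minimax theorem. For which solid sets can the rate be attained in polynomial time?

\head{Some additional references.}
The quantity $I_t$ is the basis of Ingster's method in signal detection \cite{IS}. Detection rates are known for $\ell_p$-bodies \cite{Baraud} and for quadratically convex orthosymmetric sets \cite{LN}. Lower bounds on convex orthosymmetric sets are given in \cite{JP}, and the geometry of detection is studied further in \cite{APV}. These works concern a simple null hypothesis, whereas an estimator must be accurate at every point of the class.

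Our lower bounds are the usual constrained risk argument of \cite{BL,EL,CGL1}. What is new, to our knowledge, is the upper bound for an arbitrary solid set. Its proof borrows several tools. Reverse hypercontractivity is due to Borell \cite{Borell}, and was applied to testing in \cite{LHV}. Following the posterior along a Brownian observation is the idea of stochastic localization \cite{Eldan}. The penalized maximum in Proposition \ref{prop:oracle} is that of Laurent and Massart \cite{LM}. Since asymptotic equivalence fails at low smoothness \cite{BZ}, we pass to densities by Barankin's dual description of the variance \cite{Barankin} and the Fock space structure shared by Poisson and Gaussian measures, see \cite{LP}.

\section{Generic upper bound in the Gaussian sequence model}\label{sec:gauss}

In this section the observation is
\begin{equation}\label{eq:model}
Y_i(s)=s\theta_i+W_i(s),\qquad 0\le s\le t,\quad i\ge1,
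\end{equation}
where $\theta\in\ell_2$ and the $W_i$ are independent Brownian motions. The vector $Y(t)$ is sufficient. We write $\Pb_\theta$ and $\E_\theta$ for probability and expectation, and we assume that $\Phi(\theta)=\sum w_i\theta_i^2$ is finite on $K$. Here the constants $c,C$ are universal.

\begin{theorem}\label{th:selection}
Let $K$ be solid, $L\ge1$, and let $\omega\in(0,\infty)$ satisfy $\omega\ge\omega_t(K,L)$. There is a random set $S\subseteq\{i:Lw_i\le t\omega\}$, built from $Y(t)$ and an independent randomization, such that
$$
\sup_{\theta\in K}\E_\theta\bigg[\sum_{i\notin S}w_i\theta_i^2+\frac{L}{t^2\omega}\sum_{i\in S}w_i^2\bigg]\le C\omega .
$$
\end{theorem}

The first sum is the bias of the usual quadratic estimator restricted to $S$, and the second controls its degenerate variance. Thus quadratic estimators, which fail on general solid sets \cite{CL05}, become rate-optimal on all of them once their coordinates are chosen from a first part of the sample. Let
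$$
\delta_t(K)=\sup\big\{|\Phi(\theta)-\Phi(\theta')|:\ \theta,\theta'\in K,\ \|\theta-\theta'\|\le t^{-1/2}\big\}
$$
be the two-point modulus of Donoho and Liu \cite{DL}.

\begin{theorem}\label{th:quadratic}
For every solid set $K$, all weights $w_i>0$ and all $t>0$
$$
c\big\{\omega_t(K,1)+\delta_t(K)\big\}\le\inf_{\widetilde\Phi}\sup_{\theta\in K}\Big(\E_\theta\big[\widetilde\Phi-\Phi(\theta)\big]^2\Big)^{1/2}\le C\big\{\omega_t(K,1)+\delta_t(K)\big\}.
$$
\end{theorem}

Unbounded weights cover Sobolev norms and inverse problems. For weights of both signs the risk is, in order, the sum of the risks of the positive and negative parts, since the restriction of $K$ to either group of coordinates is a subset of $K$.

\begin{remark}
Solidity cannot be replaced by convexity. Take $w_i\equiv1$ and the truncated circular cone $\{0\le\theta_1\le1,\ \sum_{i\ge2}\theta_i^2\le\theta_1^2\}$, cf.\ \cite{JP}. Jensen's inequality gives $I_t(\pi)\ge t(\int\theta_1\rd\pi)^2$, so both moduli tend to zero. But the section $\theta_1=1$ is an infinite-dimensional ball, on which no uniformly consistent estimator exists.
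\end{remark}

The adaptive results will be derived from the following oracle inequality.

\begin{proposition}\label{prop:oracle}
Let $w_i\equiv1$. Let $K_j$ be finitely or countably many solid sets, $L_j\ge1$ and $\omega_j\ge\omega_t(K_j,L_j)\vee(L_j/t)$, with $\sum_j\omega_j^2e^{-L_j}<\infty$. There is an estimator such that for every $m$ and every $\theta\in K_m$
$$
\E_\theta\big[\widehat\Phi-\|\theta\|^2\big]^2\le C\Big\{\omega_m^2+\frac{\|\theta\|^2}{t}+\sum_j\omega_j^2e^{-L_j}\Big\}.
$$
\end{proposition}

\section{Proofs of Theorems \ref{th:minimax}--\ref{th:quadratic} and Proposition \ref{prop:oracle}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:selection}}

\subsubsection{Preliminary remarks}
Put $\lambda_i=Lw_i/(t\omega)$ and $\Lambda(\theta)=\sum_i\lambda_i\theta_i^2$, and replace $K$ by $(t/128)^{1/2}K$. By Brownian scaling, the observation time becomes $128$. By (\ref{eq:scaling}), the new set satisfies $\omega_1(K,aL)\le at\omega$ for all $a\ge1$, that is
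\begin{equation}\label{eq:H}
\min\nolimits_\pi\Lambda\le L\vee I_1(\pi)\quad\text{for every prior $\pi$ on $K$}.
\end{equation}
It suffices to find $S\subseteq\{i:\lambda_i\le1\}$ such that
\begin{equation}\label{eq:goal}
\sup_{\theta\in K}\E_\theta\cL(\theta,S)\le CL,\qquad
\cL(\theta,S):=\sum_{i\notin S}\lambda_i\theta_i^2+\frac1{32}\sum_{i\in S}\lambda_i^2 .
\end{equation}
If $\theta\in K\setminus\{0\}$ is supported on $\{i:\lambda_i>1\}$, then $\Lambda(\theta)>\|\theta\|^2$. Applied to the point mass at $\theta$, (\ref{eq:H}) then gives $\Lambda(\theta)\le L$. By solidity these coordinates contribute at most $L$ to (\ref{eq:goal}). We discard them and assume that $\lambda_i\le1$ for all $i$.

Until the last step of the proof we work in $\bR^N$, with a solid set $K$ satisfying (\ref{eq:H}) and a prior $\pi$ on $K$. The symbol $\E$ without a subscript refers to the joint law of $\theta\sim\pi$ and the observation.

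\subsubsection{Auxiliary lemmas}
Let $\xi$ be standard normal. For $A\ge1$ set
$$
G_A(y)=e^{(y^2\wedge A)/8}-\E e^{(\xi^2\wedge A)/8}.
$$
Note that $G_A\ge1-2/\sqrt3>-1/6$.

\begin{lemma}\label{lem:one}
There is a universal $c_0\in(0,1)$ such that for all $A\ge1$, $u\in\bR$ and $s\in[0,1/2]$
\begin{gather}
\E G_A(u+\xi)\le e^{A/8}u^2,\label{eq:one-a}\\
\E\ln\big(1+sG_A(u+\xi)\big)\ge-2s^2+2\ln\Big(1+\frac s2\big(e^{c_0(u^2\wedge A)}-1\big)\Big).\label{eq:one-b}
\end{gather}
\end{lemma}

\begin{lemma}\label{lem:poly}
For every finite set $E\subseteq K$ there are numbers $a_J\ge0$, $J\subseteq\{1,\ldots,N\}$, with $\sum_Ja_J^2\le25$, such that
$$
F(\eta):=\sum_Ja_J\prod_{i\in J}\big(e^{\eta_i^2}-1\big)\ge e^{(\Lambda(\eta)-L)/4},\qquad\forall\eta\in E .
$$
\end{lemma}

We also use Borell's reverse hypercontractive inequality \cite{Borell}, see also \cite{MOS}, with exponents $0$ and $-1$. If $(\zeta,\zeta')$ are jointly Gaussian standard vectors with cross-covariance $2^{-1/2}\mathrm{Id}$, then for every integrable $H\ge1$
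\begin{equation}\label{eq:borell}
\E\Big[\frac1{\E[H(\zeta)\mid\zeta']}\Big]\le\exp\big\{-\E\ln H(\zeta)\big\}.
\end{equation}

\subsubsection{Sequential selection}
The main step is to capture a fixed fraction of the signal by a rule which decides on each coordinate without looking at the later ones.

\begin{proposition}\label{prop:seq}
Let $M=\E\Lambda(\theta)$. There is a random set $S$ such that the event $\{i\in S\}$ is determined by $Y_1(2),\ldots,Y_i(2)$ and
$\E\cL(\theta,S)\le M/2+C_1L$, where $C_1$ is universal.
\end{proposition}

The idea is to evaluate the function $F$ on the data one coordinate at a time, damping the coordinates which the past already predicts to be large. The damped data are close to pure noise, so the result is small. By Lemma \ref{lem:poly}, the part of $\theta$ which escapes prediction must then be small as well.

\head{Proof of Proposition \ref{prop:seq}.}
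Coordinates which vanish $\pi$-almost surely are never selected, and we delete them. Let $\e\in(0,1/2]$ be a constant to be chosen at the end.

\step{1}Write $y_i=Y_i(1)=\theta_i+\xi_i$. Let $\xi_i'$ be further independent standard normal variables, and let $\cG_i=\sigma(y_l,\xi_l':l\le i)$. Define the following functions of $y_1,\ldots,y_{i-1}$:
$$
v_i=\E[\theta_i^2\mid\cG_{i-1}]>0,\qquad\rho_i=\frac{\lambda_i}{\lambda_i+v_i},\qquad A_i=1+\ln\Big(1+\frac{\lambda_i}{v_i}\Big).
$$
They satisfy
\begin{equation}\label{eq:A}
e^{A_i}\rho_iv_i=e\lambda_i .
\end{equation}
Given $\theta$ and $\cG_{i-1}$, the variable $\tilde y_i=\sqrt{\rho_i}\,y_i+\sqrt{1-\rho_i}\,\xi_i'$ is normal with mean $\sqrt{\rho_i}\,\theta_i$ and variance one. Set
$$
x_i=(\rho_i\theta_i^2)\wedge A_i,\qquad h_i=e^{c_0\e x_i/4}-1,\qquad
\bar x_i(\theta)=\exp\{\E_\theta\ln x_i\},
$$
with $\bar x_i(\theta)=0$ if $\theta_i=0$, and let $\eta_i(\theta)=(c_0\e\bar x_i(\theta)/4)^{1/2}$. Since $\eta_i(\theta)\le|\theta_i|$, we have $\eta(\theta)\in K$. The function $z\mapsto\ln(e^{e^z}-1)=\ln\sum_{k\ge1}e^{kz}/k!$ is convex, and hence
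\begin{equation}\label{eq:geo}
\E_\theta\ln h_i\ge\ln z_i,\qquad z_i:=e^{\eta_i^2(\theta)}-1 .
\end{equation}
Let $(a_J)$ and $F$ be given by Lemma \ref{lem:poly} for $E=\{\eta(\theta):\theta\in\operatorname{supp}\pi\}$.

\step{2}For $a,b\ge0$ put $r=\sqrt{a^2+b^2}$, $\alpha=b/r$ and
$$
T_i(a,b)=r\,e^{-\alpha^2/8}\big(1+\e\alpha\,G_{A_i}(\tilde y_i)\big)^{1/2},\qquad T_i(0,0)=0 .
$$
We claim that for $\cG_{i-1}$-measurable $a$ and $b$
\begin{gather}
\E\big[T_i^2(a,b)\mid\cG_{i-1}\big]\le(a^2+b^2)\exp\{e\e^2\lambda_iv_i\},\label{eq:P1}\\
\E_\theta\big[\ln T_i(a,b)\mid\cG_{i-1}\big]\ge\ln(a+bh_i).\label{eq:P2}
\end{gather}
Let $m=e^{A_i/8}\rho_iv_i$. By (\ref{eq:one-a}), the left-hand side of (\ref{eq:P1}) is at most $r^2\exp\{-\alpha^2/4+\e\alpha m\}\le r^2\exp\{\e^2m^2\}$. By (\ref{eq:A}), $m^2\le e\lambda_iv_i$, and (\ref{eq:P1}) follows.

Next apply (\ref{eq:one-b}) with $s=\e\alpha$. Convexity gives $\frac\e4(e^{c_0x_i}-1)\ge h_i$, so the left-hand side of (\ref{eq:P2}) is at least
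$$
\ln r-\alpha^2/8-\e^2\alpha^2+\ln(1+2\alpha h_i)\ge\ln\big(re^{-\alpha^2/2}(1+2\alpha h_i)\big).
$$
Since $e^{-\alpha^2/2}\ge\sqrt{1-\alpha^2}$ and $2e^{-\alpha^2/2}\ge1$, we obtain (\ref{eq:P2}).

\step{3}Put $a^0_J=a_J$ and define recursively
$$
a^i_J=T_i\big(a^{i-1}_J,a^{i-1}_{J\cup\{i\}}\big),\qquad J\subseteq\{i+1,\ldots,N\}.
$$
These variables are $\cG_i$-measurable. Each of them either vanishes identically or has an integrable logarithm, because $|\ln(T_i/r)|\le1+\tilde y_i^2$. Summing (\ref{eq:P1}) over $J$ and using Jensen's inequality we get
$$
\E\ln\sum_J(a^i_J)^2\le\E\ln\sum_J(a^{i-1}_J)^2+e\e^2\lambda_i\E\theta_i^2 .
$$
Therefore
\begin{equation}\label{eq:up}
2\,\E\ln a^N_\emptyset\le\ln25+e\e^2M .
\end{equation}

We now prove that for each fixed $\theta\in\operatorname{supp}\pi$
\begin{equation}\label{eq:down}
\E_\theta\ln a^N_\emptyset\ge\ln F(\eta(\theta)).
\end{equation}
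Consider the nonrandom probability distribution $q_J=a_J\prod_{i\in J}z_i\big/F(\eta(\theta))$ on subsets of $\{1,\ldots,N\}$. Let $q^i$ be its image under $J\mapsto J\cap\{i+1,\ldots,N\}$, so that $q^i_J=q^{i-1}_J+q^{i-1}_{J\cup\{i\}}$. Put
$$
p_i=\sum_{J\ni i}q_J,\qquad\Psi_i=\sum_Jq^i_J\ln\big(a^i_J/q^i_J\big),
$$
where terms of zero weight are omitted. By (\ref{eq:P2}) and the log-sum inequality,
$$
\E_\theta[\Psi_i\mid\cG_{i-1}]\ge\sum_Jq^i_J\ln\frac{a^{i-1}_J+a^{i-1}_{J\cup\{i\}}h_i}{q^{i-1}_J+q^{i-1}_{J\cup\{i\}}}\ge\Psi_{i-1}+p_i\ln h_i .
$$
Together with (\ref{eq:geo}) this yields
$$
\E_\theta\Psi_N\ge\Psi_0+\sum_ip_i\ln z_i=\sum_Jq_J\ln\frac{a_J\prod_{i\in J}z_i}{q_J}=\ln F(\eta(\theta)).
$$
Since $\Psi_N=\ln a^N_\emptyset$, (\ref{eq:down}) is proved.

From (\ref{eq:up}), (\ref{eq:down}), Lemma \ref{lem:poly} and $L\ge1$ we obtain $\E\Lambda(\eta(\theta))\le8L+6\e^2M$, that is
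\begin{equation}\label{eq:key}
\E\sum_i\lambda_i\bar x_i(\theta)\le\frac4{c_0}\Big(\frac{8L}\e+6\e M\Big).
\end{equation}

\step{4}Define
\begin{gather*}
U_i=v_i/\lambda_i+(y_i^2-8A_i)_+,\qquad\bar U_i=\E\big[U_i\mid Y_1(2),\ldots,Y_i(2)\big],\\
S=\{i:\bar U_i\ge1\}.
\end{gather*}
By sufficiency, this conditional expectation is the same under every $\Pb_\theta$.

Using $y_i^2\le2\theta_i^2+2\xi_i^2$ and $z_+\le8e^{z/8}$ we get $(y_i^2-8A_i)_+\le2\theta_i^2+8e^{\xi_i^2/4}e^{-A_i}$. Here $\xi_i$ is independent of $A_i$, and $e^{-A_i}\le v_i/(e\lambda_i)$ by (\ref{eq:A}). As $\lambda_i\le1$, it follows that $\Pb(i\in S)\le\E U_i\le8\E\theta_i^2/\lambda_i$. Hence
\begin{equation}\label{eq:size}
\frac1{32}\,\E\sum_{i\in S}\lambda_i^2\le M/4 .
\end{equation}

On the other hand, $1+U_i\ge1/\rho_i$ and $1+U_i\ge y_i^2/(9A_i)$. For $\theta_i\ne0$ we have $\Pb(|1+\xi/\theta_i|\le z)\le Cz$ for all $z\in(0,1/2]$, uniformly in $\theta_i$, so that $\E_\theta\ln y_i^2\ge\ln\theta_i^2-C$. Consequently
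$$
\E_\theta\big[\ln(1+U_i)\mid\cG_{i-1}\big]\ge\ln\max\{1/\rho_i,\ \theta_i^2/A_i\}-C=\ln(\theta_i^2/x_i)-C .
$$
Apply (\ref{eq:borell}) under $\Pb_\theta$, with $\zeta=(W_l(1))_{l\le i}$, $\zeta'=(W_l(2)/\sqrt2)_{l\le i}$ and $H=1+U_i$. We get
$$
\theta_i^2\,\Pb_\theta(i\notin S)\le2\theta_i^2\,\E_\theta\frac1{1+\bar U_i}\le2\theta_i^2\exp\{-\E_\theta\ln(1+U_i)\}\le C\bar x_i(\theta).
$$
In view of (\ref{eq:key}), a small enough universal $\e$ gives $\E\sum_{i\notin S}\lambda_i\theta_i^2\le M/4+C_1L$. Adding (\ref{eq:size}) completes the proof of the proposition.\epr

\subsubsection{Proof of the theorem}
It remains to remove the term $M/2$, which may be much larger than $L$, within a bounded observation time. For $s\ge0$ and integer $k\ge0$ set
$$
V_i(s)=\E[\theta_i^2\mid Y(s)],\qquad
\cB(s,k)=\sum_i\lambda_i\,\E\min\big\{2^{-k}V_i(s),\ \lambda_i/32\big\}.
$$
Then $\cB(s,0)$ is the Bayes risk for the loss $\cL$ at time $s$. Since $V_i$ is a martingale, each summand is nonincreasing in $s$. Moreover
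$$
\cB(s,k+1)\le\cB(s,k)\le2\cB(s,k+1).
$$
We will use two elementary facts.

\emph{Restarting.} Given the observation up to time $s$, its later increments form the same model, with $\pi$ replaced by the posterior. The posterior is again a prior on $K$.

\emph{Rescaling.} The process $s\mapsto2^{k/2}Y_i(2^{-k}s)$ is an observation of $2^{-k/2}\theta_i$ in the model (\ref{eq:model}).

\step{1}We claim that for all $s\ge0$
\begin{equation}\label{eq:diff}
\cB(s,0)\le4C_1L+4\sum_{k\ge0}\big[\cB(s,k)-\cB(s+2^{1-k},k)\big].
\end{equation}
By restarting and averaging, it suffices to consider $s=0$. Let $k_i$ be the least $k\ge0$ with $2^{-k}V_i(0)\le\lambda_i/32$, and order the coordinates so that $k_1\ge k_2\ge\cdots\ge k_N$. The vector $\theta'=(2^{-k_i/2}\theta_i)_i$ belongs to $K$, and by the choice of $k_i$
$$
M:=\E\Lambda(\theta')=\sum_i\lambda_i\min\big\{2^{-k_i}V_i(0),\lambda_i/32\big\}\ge\tfrac12\cB(0,0).
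$$
Apply Proposition \ref{prop:seq} to $\theta'$ and the rescaled observations. The event $\{i\in S\}$ is determined by $Y_l(2^{1-k_l})$, $l\le i$. Because of the ordering, it is determined by the observation up to time $2^{1-k_i}$. Hence
$$
\sum_i\lambda_i\,\E\min\big\{2^{-k_i}V_i(2^{1-k_i}),\lambda_i/32\big\}\le\E\cL(\theta',S)\le M/2+C_1L .
$$
Write the series in (\ref{eq:diff}) as a sum over pairs $(i,k)$. The pairs $(i,k_i)$ contribute at least $M/2-C_1L$, and all other terms are nonnegative. This proves (\ref{eq:diff}).

\step{2}Integrate (\ref{eq:diff}) over $s\in[0,64]$. By monotonicity, the integral of the $k$-th bracket is at most $2^{1-k}\cB(0,0)$. We obtain $64\,\cB(64,0)\le256\,C_1L+16\,\cB(0,0)$, that is
$$
\cB(64,0)\le4C_1L+\tfrac14\cB(0,0).
$$
This holds for every prior on $K$. Restart at time $2^{6-k}$ and apply it to $2^{-k/2}\theta$. By rescaling,
$$
\cB(2^{7-k},k)\le4C_1L+\tfrac14\cB(2^{6-k},k)\le4C_1L+\tfrac12\cB(2^{7-(k+1)},k+1).
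$$
All these quantities are bounded by $\E\Lambda(\theta)<\infty$. Iterating over $k$ gives
\begin{equation}\label{eq:bayes}
\cB(128,0)\le8C_1L .
\end{equation}

\step{3}We return to $K\subseteq\ell_2$. A selection rule is a sequence of $[0,1]$-valued measurable functions of $Y(128)$, the probabilities of including each index. All $\Pb_\theta$ are equivalent to $\Pb_0$. The rules form a compact set in the product of the weak$^*$ topologies of $\bL_\infty(\Pb_0)$. On this set $\E_\theta\cL(\theta,S)$ is lower semicontinuous, being a sum of nonnegative continuous functions. It therefore suffices to prove (\ref{eq:goal}), with one constant, for each finite set $E\subseteq K$.

Choose $N$ such that $\sum_{i>N}\lambda_i\theta_i^2\le L$ on $E$, and consider the rules which select no index $i>N$. Their risk vectors form a compact convex subset of $\bR^E$. By the minimax theorem, their minimax risk equals their largest Bayes risk. The projection of $K$ on the first $N$ coordinates is a solid subset of $K$, so (\ref{eq:bayes}) bounds this risk by $(8C_1+1)L$. The theorem is proved.\epr

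\subsection{Proof of Theorem \ref{th:quadratic}}

\step{1}Let $R$ be the maximal risk of $\widetilde\Phi$ and let $I_t(\pi)\le1$. The likelihood ratio $Z=\int(\rd\Pb_\theta/\rd\Pb_0)\pi(\rd\theta)$ satisfies $\E_0Z^2=e^{I_t(\pi)}$. Hence
\begin{equation}\label{eq:cri}
\min\nolimits_\pi\Phi\le\int\E_\theta|\widetilde\Phi-\Phi(\theta)|\,\pi(\rd\theta)+\E_0\big[Z|\widetilde\Phi|\big]\le(1+\sqrt e)R .
\end{equation}
The same argument for two points gives $\delta_t(K)\le(1+\sqrt e)R$.

\step{2}Let $\tau=t/10$ and $\omega=10\,\omega_t(K,1)$. We may assume $0<\omega<\infty$, since $\omega=0$ forces $K=\{0\}$. Use a time interval of length $\tau$ to build $S$ by Theorem \ref{th:selection} with $L=1$. A second interval gives independent observations $y_i=\theta_i+\tau^{-1/2}\xi_i$. Put $\widehat\Phi_S=\sum_{i\in S}w_i(y_i^2-1/\tau)$. Given $S$, its variance is at most
$$
2\tau^{-2}\sum_{i\in S}w_i^2+4\sigma^2/\tau,\qquad\sigma^2:=\sum_{i:\,w_i\le\tau\omega}w_i^2\theta_i^2 .
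$$
Theorem \ref{th:selection} therefore gives $\E_\theta|\widehat\Phi_S-\Phi(\theta)|\le C(\omega+\sigma t^{-1/2})$.

Suppose that $\sigma t^{-1/2}>\omega$. Multiply each $\theta_i$ with $w_i\le\tau\omega$ by $1-w_i/(\sigma\sqrt t)\in[0,1]$. This moves $\theta$ by $t^{-1/2}$ within $K$ and lowers $\Phi$ by at least $\sigma t^{-1/2}$, so $\sigma t^{-1/2}\le\delta_t(K)$. In all cases the mean absolute error is at most $a=C(\omega+\delta_t(K))$.

The error of the median of five independent copies of $\widehat\Phi_S$ exceeds $x$ with probability at most $10(a/x)^3$. Its second moment is thus at most $21a^2$.\epr

\subsection{Proof of Proposition \ref{prop:oracle}}
Cut $[0,t]$ into four intervals of length $\tau=t/4$. On each of the first three, apply Theorem \ref{th:selection} to $K_j$, $L_j$ and $4\omega_j$. We get sets $S_{j,1},S_{j,2},S_{j,3}$, independent for fixed $j$. For $\theta\in K_j$ each of them satisfies
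$$
\E_\theta\ell_j(S)\le C\omega_j,\qquad\ell_j(S):=b_S^2+\frac{L_j|S|}{t^2\omega_j},\qquad b_S^2:=\sum_{i\notin S}\theta_i^2 .
$$
These sets are almost surely finite under $\Pb_0$, and hence under every $\Pb_\theta$. The last interval gives $y_i=\theta_i+\tau^{-1/2}\xi_i$. Put $s_j=L_j/(4t\omega_j)\le1/4$ and
\begin{gather*}
\mathrm{pen}_j(S)=(1+2s_j)(|S|+1)+L_j/s_j,\\
\widehat\Phi=\sup_{j,k}\Big\{\sum_{i\in S_{j,k}}y_i^2-\tau^{-1}\mathrm{pen}_j(S_{j,k})\Big\}.
\end{gather*}
Then $\widehat\Phi-\|\theta\|^2=2\tau^{-1/2}\sum_i\theta_i\xi_i+\sup_{j,k}Z_{j,k}$, where, with $S=S_{j,k}$,
$$
Z_{j,k}=-b_S^2-2\tau^{-1/2}b_S\zeta_S+\tau^{-1}\Big(\sum_{i\in S}\xi_i^2-\mathrm{pen}_j(S)\Big).
$$
Here $\zeta_S=b_S^{-1}\sum_{i\notin S}\theta_i\xi_i$, or an auxiliary standard normal variable if $b_S=0$. The linear term has variance $16\|\theta\|^2/t$.

\step{1}We have $\tau Z_{j,k}\le\chi-\mathrm{pen}_j(S)$, where $\chi=\zeta_S^2+\sum_{i\in S}\xi_i^2$. Given $S$, $\chi$ has the $\chi^2$ law with $D=|S|+1$ degrees of freedom, and $\ln\E e^{s(\chi-D)}\le2Ds^2$ for $0\le s\le1/4$. Hence $\Pb_\theta(\tau Z_{j,k}>x)\le e^{-L_j-s_jx}$, and for every $\theta\in\ell_2$
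$$
\E_\theta\sup_{j,k}(Z_{j,k})_+^2\le\sum_j\frac{6e^{-L_j}}{\tau^2s_j^2}\le C\sum_j\omega_j^2e^{-L_j}.
$$

\step{2}Let $\theta\in K_m$ and let $k^*$ minimize $\ell_m(S_{m,k})$. The minimum $\ell^*$ exceeds $x$ with probability at most $(C\omega_m/x)^3$, so $\E_\theta(\ell^*)^2\le C\omega_m^2$. For $S=S_{m,k^*}$ we have
$$
b_S^2\le\ell^*,\qquad1/t\le\omega_m,\qquad|S|/t^2\le\omega_m\ell^*,\qquad s_m|S|/t\le\ell^*,
$$
and $L_m/s_m=4t\omega_m$. Given the sets, the second moment of $Z_{m,k^*}$ is therefore at most $C((\ell^*)^2+\omega_m^2)$. It remains to note that $|\sup Z_{j,k}|\le|Z_{m,k^*}|+\sup(Z_{j,k})_+$.\epr

\subsection{Proofs of Theorems \ref{th:minimax}, \ref{th:adaptive} and Corollary \ref{cor}}
Two more lemmas are needed. The first carries an estimator over to the density model. The second shows that the constraint $0\le f\le Q$ does not affect the modulus.

\begin{lemma}\label{lem:transfer}
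Let $T$ be an estimator in the model (\ref{eq:model}) with $t=n/(2Q)$ and values in $[1,\sqrt Q]$. There is an estimator $\widehat N$ based on $X^{(n)}$ such that for all densities $f\le Q$ and all $z\in[1,\sqrt Q]$
$$
\bE_f[\widehat N-z]^2\le\E_{\theta(f)}[T-z]^2+Qe^{-n/8}.
$$
\end{lemma}

\begin{lemma}\label{lem:hull}
Let $\cF$ be a solid class and let $K^*$ be the smallest solid set containing $\theta(\cF)$. Then $\omega_n(K^*,L)\le C\omega_n(\cF,L)$ for all $n$ and $L$, where $C$ depends on $Q$ and $\varkappa$ only.
\end{lemma}

\step{1}\emph{Lower bounds.} For a prior $\pi$ on $\cF$, the likelihood ratio of the mixture with respect to the density $\one$ has second moment
$$
\iint\big(1+\langle\theta(f),\theta(f')\rangle\big)^n\pi(\rd f)\pi(\rd f')\le e^{I_n(\pi)}.
$$
Also $\|f\|_2-1\ge\|\theta(f)\|^2/(2\sqrt Q)$. As in (\ref{eq:cri}), for every estimator and every $L>0$
\begin{equation}\label{eq:lower}
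\omega_n(\cF,L)\le2\sqrt Q\,\Big\{\cR_n[\widetilde N,\cF]+e^{L/2}\cR_n[\widetilde N,\one]\Big\}.
\end{equation}
The choice $L=1$ gives the lower bound in Theorem \ref{th:minimax}.

If $\one+g\in\cF$ with $g\ne0$, compare the densities $\one+g/2$ and $\one+(1-n^{-1/2})g/2$ of $\cF$. Their $\chi^2$-divergence is at most $Q/n$, and their norms differ by at least $c\|g\|_2^2n^{-1/2}$. Hence $\cR_n[\cF]\ge c\|g\|_2^2n^{-1/2}$.

Suppose that $\cR_n[\widetilde N,\cF_\vartheta]\le R\psi(\vartheta)$ for all $\vartheta$. Then $\cR_n[\widetilde N,\one]\le R\psi_*$ and $\cR_n[\widetilde N,\cF^{[u]}]\le Ru$. Taking $L=1+\ln(u/\psi_*)$ in (\ref{eq:lower}) we get $\Gamma_n(\psi)\le2\sqrt Q(1+\sqrt e)R$, which is the lower bound in Theorem \ref{th:adaptive}.

For Corollary \ref{cor}(ii), assume $a\le1$ and take $L=a\ln n$. By (\ref{eq:scaling}), the left-hand side of (\ref{eq:lower}) is at least $a\,\omega_n(\cF,\ln n)$, while its last term is $o(\psi_n^*(\cF))$. Together with the bound of order $n^{-1/2}$ this proves the assertion.

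\step{2}\emph{Upper bounds.} Let $\cF_j$ be solid classes, $L_j\ge1$ and $r_j\ge\omega_n(\cF_j,L_j)\vee(L_j/n)$. By Lemma \ref{lem:hull} and (\ref{eq:scaling}), Proposition \ref{prop:oracle} applies to the corresponding sets $K_j^*$ with $t=n/(2Q)$ and $\omega_j=Cr_j$. Project $1+\widehat\Phi$ on $[1,Q]$, take the square root, and apply Lemma \ref{lem:transfer} with $z=\|f\|_2$. We obtain one estimator such that
\begin{equation}\label{eq:oracle}
\cR_n^2[\widehat N,\cF_m]\le C\Big\{r_m^2+n^{-1}+\sum_jr_j^2e^{-L_j}\Big\},\qquad\forall m .
\end{equation}

For Theorem \ref{th:adaptive} take $u_j=2^j\psi_*$, $\cF_j=\cF^{[u_j]}$ and $L_j=2j$, $j\ge1$. A union of solid classes is a solid class. Since $L_j\le3(1+\ln(u_j/\psi_*))$ and $\psi_*\ge n^{-1/2}$, we may take $r_j=3(1+\Gamma_n(\psi))u_j$. As $\sum_j4^je^{-2j}<\infty$, (\ref{eq:oracle}) gives $\cR_n[\widehat N,\cF_m]\le C(1+\Gamma_n(\psi))u_m$. Each $\cF_\vartheta$ is contained in some $\cF_m$ with $u_m\le2\psi(\vartheta)$, and the upper bound follows.

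This also proves that the stated condition is sufficient for admissibility. For necessity, project the admissible estimators on $[1,\sqrt Q]$, put $a(\vartheta)=1\vee\sup_n\cR_n[\widehat N_n,\cF_\vartheta]/\psi_n(\vartheta)<\infty$, and apply the lower bound to $a\psi_n$.

For a single class and $\psi=n^{-1/2}$, (\ref{eq:scaling}) and $1+\ln x\le x$ give $\Gamma_n(\psi)\le\sqrt n\,\omega_n(\cF,1)$. This completes the proof of Theorem \ref{th:minimax}.

Finally, Corollary \ref{cor}(i) is (\ref{eq:oracle}) with $L_j=2\ln n$ and $r_j=2\psi_n^*(\cF_j)\le2Q$.\epr

\section{Appendix}

\head{Proof of Lemma \ref{lem:one}.}
The function $m(u)=\E G_A(u+\xi)$ is even and vanishes at $0$. Differentiating the Gaussian density gives $|m''|\le e^{A/8}\E|\xi^2-1|\le2e^{A/8}$, and (\ref{eq:one-a}) follows.

Put $H(y)=\ln(1+sG_A(y))$. Since $\ln(1+z)\ge z-z^2$ for $z\ge-1/2$ and $\E G_A^2(\xi)\le\sqrt2$, we have $\E H(\xi)\ge-2s^2$. The function $H$ is even and nondecreasing on $[0,\infty)$. Therefore
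\begin{gather*}
\E H(u+\xi)-\E H(\xi)=\int_0^\infty\Delta_u(y)\,\rd H(y),\\
\Delta_u(y):=\Pb(|u+\xi|>y)-\Pb(|\xi|>y).
\end{gather*}
Let $u\ge0$ and $y_1=1\vee(u\wedge\sqrt A)$. We have $\partial_u\Delta_u(y)=\sqrt{2/\pi}\,e^{-(y^2+u^2)/2}\sinh(uy)\ge0$. Hence $\Delta_u\ge0$, and for a universal $c_1\in(0,1/6)$
$$
\Delta_u(y)\ge p:=c_1(u^2\wedge1),\qquad y\in[1/2,1].
$$
For $1\le y\le u$ we have $\Delta_u(y)\ge1/2-\Pb(|\xi|>1)>1/6$. Thus $\Delta_u\ge p$ on $[1/2,y_1]$.

Set $\phi(z)=\ln\big(1+\frac s2(e^z-1)\big)$. Since $0<1+sG_A(1/2)\le2$ and
$$
G_A(y_1)-G_A(1/2)=e^{y_1^2/8}-e^{1/32}\ge e^{3y_1^2/32}-1,
$$
we have $H(y_1)-H(1/2)\ge\phi(3y_1^2/32)$. The function $\phi$ is convex and $\phi(0)=0$, so the integral above is at least
$$
p\,\phi(3y_1^2/32)\ge2\phi(3py_1^2/64).
$$
As $py_1^2=c_1(u^2\wedge A)$, we obtain (\ref{eq:one-b}) with $c_0=3c_1/64$.\epr

\head{Proof of Lemma \ref{lem:poly}.}
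Let $P(\eta)$ be the vector with entries $\prod_{i\in J}(e^{\eta_i^2}-1)$, indexed by the sets $J$. Comparing power series gives $\cosh(xy)\le1+(e^{x^2}-1)(e^{y^2}-1)$, and hence
$$
\langle P(\eta),P(\eta')\rangle\ge\prod_i\cosh(\eta_i\eta_i').
$$
For $j\ge1$ let $E_j=\{\eta\in E:\Lambda(\eta)>jL\}$. Let $\sigma$ be a prior on $E_j$, and let $\bar\sigma$ be obtained from it by giving the coordinates independent random signs. Then $\bar\sigma$ is a prior on $K$, and by (\ref{eq:H})
$$
\Big\|\int P\,\rd\sigma\Big\|^2\ge e^{I_1(\bar\sigma)}\ge e^{jL}.
$$
If $E_j\neq\emptyset$, take the point of least norm in the convex hull of $P(E_j)$ and normalize it to a unit vector $a^{(j)}$. This vector has nonnegative entries, and by the projection property $\langle a^{(j)},P(\eta)\rangle\ge e^{jL/2}$ on $E_j$. The same is true for $j=0$, with $E_0=E$ and $a^{(0)}_J=1\{J=\emptyset\}$.

Put $a=\sum_{j:E_j\ne\emptyset}e^{-jL/4}a^{(j)}$. Then $\|a\|\le(1-e^{-1/4})^{-1}<5$. Each $\eta\in E$ lies in some $E_j$ with $jL\ge\Lambda(\eta)-L$, and for this $j$ we have $F(\eta)\ge e^{jL/4}$.\epr

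\head{Proof of Lemma \ref{lem:transfer}.}
For a measurable $u$ with $0\le u\le Q$, let $P_u$ be the law of the Poisson process on $\cX$ with intensity $\frac n2u\,\rd\nu$. Let $N_u$ be the law of the observation (\ref{eq:model}) with $\theta=\theta(u)$, completed by one more coordinate with drift $\int u\,\rd\nu$, which $T$ ignores. For functions $0\le u,u'\le f\le Q$ a direct computation gives
\begin{align*}
\int\frac{\rd P_u}{\rd P_f}\frac{\rd P_{u'}}{\rd P_f}\,\rd P_f&=\exp\Big\{\frac n2\int_{f>0}\frac{(f-u)(f-u')}{f}\,\rd\nu\Big\},\\
\int\frac{\rd N_u}{\rd N_f}\frac{\rd N_{u'}}{\rd N_f}\,\rd N_f&=\exp\Big\{\frac n2\int_{f>0}\frac{(f-u)(f-u')}{Q}\,\rd\nu\Big\}.
\end{align*}
The second exponent is a positive semidefinite kernel in $(u,u')$, and so is the first exponent minus the second. By the Schur product theorem, the first kernel minus the second is positive semidefinite. The Cauchy--Schwarz inequality then gives, for finitely many $0\le u_k\le f$ and real $a_k$, $z$,
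\begin{equation}\label{eq:barankin}
\Big|\sum_ka_k\int(T-z)\,\rd N_{u_k}\Big|\le\|T-z\|_{\bL_2(N_f)}\Big\|\sum_ka_k\frac{\rd P_{u_k}}{\rd P_f}\Big\|_{\bL_2(P_f)}.
\end{equation}
The ratio $\rd P_u/\rd P_f$ is a constant times the product of $u/f$ over the points of the process. These products are bounded, are closed under multiplication, include the constant $1$ and generate the $\sigma$-field up to null sets. Their span is therefore dense in $\bL_2(P_f)$.

Take $f\equiv Q$ and $z=0$ in (\ref{eq:barankin}). The Riesz theorem gives $T_1\in\bL_2(P_Q)$ such that $\int T_1\,\rd P_u=\int T\,\rd N_u$ for all $0\le u\le Q$. For a density $f\le Q$ the ratio $\rd P_f/\rd P_Q$ is bounded, so $T_1\in\bL_2(P_f)$. Now (\ref{eq:barankin}) and the density of the span imply
$$
\|T_1-z\|_{\bL_2(P_f)}\le\|T-z\|_{\bL_2(N_f)}.
$$

Let $n'$ be an independent Poisson variable with mean $n/2$. If $n'\le n$, evaluate $T_1$ on $\{X_1,\ldots,X_{n'}\}$ and project the result on $[1,\sqrt Q]$. Otherwise, which has probability at most $e^{-n/8}$, return $1$. Averaging over $n'$ gives $\widehat N$.\epr

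\head{Proof of Lemma \ref{lem:hull}.}
Write $\cF=\cF(K)$, so that $K^*\subseteq K$. Let $\pi$ be a prior on $K^*$ with $I_n(\pi)\le L$ and $\min_\pi\Phi=r$. Choose $N$ such that $\sum_{i\le N}\theta_i^2\ge r/2$ on its support. Expanding over multi-indices $k$ we have
$$
e^{I_n(\pi)}=\sum_k\frac{n^{|k|}}{k!}\Big(\int\theta^k\,\rd\pi\Big)^2 .
$$
Keeping only the $k$ which are supported in $\{1,\ldots,N\}$ and have even entries, we get
\begin{equation}\label{eq:cosh}
\iint\prod_{i\le N}\cosh(n\theta_i\theta_i')\,\pi(\rd\theta)\pi(\rd\theta')\le e^L .
\end{equation}

Draw $\theta\sim\pi$ and independent random signs $\epsilon_i$. Put $g_0=0$, $g_i=g_{i-1}+\iota_i\epsilon_i\theta_i\varphi_i$ and $g=g_N$. Under Assumption \ref{ass}(a) take $\iota_i=1$. Under (b) use the stopping rule $\iota_i=1\{\|1_{\Pi_i}g_{i-1}\|_\infty\le1\}$. We claim that
$$
\|g\|_\infty\le B:=1+Q\varkappa,\qquad\|g\|_2^2\ge\frac{r}{2(1+Q^2\varkappa)} .
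$$
This is clear under (a). Under (b), choose $f\in\cF$ with $|\theta_i|\le|\theta_i(f)|$ for all $i$. Then $\|\theta_i\varphi_i\|_\infty\le Q\|\varphi_i\|_1\|\varphi_i\|_\infty\le Q\varkappa$, and the first bound follows by induction. If $\iota_i=0$, then $\Pi_i\subseteq\Omega(g)$. By Bessel's inequality,
$$
\sum_{i\le N:\,\iota_i=0}\theta_i^2\le\int_{\Omega(g)}f^2\,\rd\nu\le Q^2\varkappa\|g\|_2^2 .
$$
The remaining $\theta_i^2$, $i\le N$, sum to $\|g\|_2^2$, and the second bound follows.

The function $\one+g/B$ is a density with values in $[0,2]$, and its coefficients are dominated by those of $\theta$. It therefore belongs to $\cF$. Let $g'$ be an independent copy of $g$. Each $\iota_i$ depends only on $\theta$ and the earlier signs. Integrating the signs from the last to the first, we obtain
$$
\E\Big[\exp\Big\{nB^{-2}\int gg'\,\rd\nu\Big\}\ \Big|\ \theta,\theta'\Big]\le\prod_{i\le N}\cosh(n\theta_i\theta_i').
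$$
By (\ref{eq:cosh}), the law of $\one+g/B$ is a prior on $\cF$ with $I_n\le L$. Hence $r\le2B^2(1+Q^2\varkappa)\,\omega_n(\cF,L)$.\epr

\end{document}
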